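\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Nb}{\overline{\mathbb N}}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\zr}{\zeta_{\mathrm R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\title{Exact asymptotics for the probability of pure complex spectrum:\\
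truncated orthogonal matrices of all ranks and the real Ginibre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Delete $\ell$ rows and columns from a Haar distributed orthogonal matrix of size $N+\ell$. We find the probability that the remaining matrix has no real eigenvalue up to a factor $1+O(N^{-c})$, uniformly in $1\le\ell\le\infty$. Here $\ell=\infty$ is the real Ginibre ensemble. For fixed $\ell$ this proves a conjecture of Gebert and Poplavskyi and adds the constant factor. For $\ell=1$ and $N=2n$ the probability is asymptotic to
\[
\frac{2^{3/4}\pi^{3/2}e^{\frac92\zr'(-1)}}{\Gamma(1/4)^2}\;n^{-3/8},
\]
where $\zr$ is the Riemann zeta function. With the same uniformity we obtain, up to a factor $1+o(1)$, the probability of exactly $k$ real eigenvalues for all $k$ up to any fixed multiple of the mean.
\end{abstract}

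\section{Introduction}

Let $M_N$ be the top left $N\times N$ block of a Haar distributed matrix in $O(N+\ell)$, an ensemble introduced in \cite{KSZ}. We write $\cN$ for its number of real eigenvalues and put
\[
p^{(\ell)}_{N,k}=\mathbb P[\cN=k],\qquad k\equiv N \bmod 2 .
\]
As $\ell\to\infty$ with $N$ fixed, $\sqrt\ell M_N$ converges in law to a matrix with independent standard Gaussian entries. We include this real Ginibre ensemble as the case $\ell=\infty$, so that $\ell$ runs through the compact set $\Nb=\N\cup\{\infty\}$. Our main object is the persistence probability $p^{(\ell)}_{2n,0}$. For $\ell=1$ it is closely tied to the probability that a Kac polynomial has no real root \cite{DPSZ,Fo10,PS}.

Gebert and Poplavskyi \cite{GP} expressed $p^{(\ell)}_{2n,0}$ as the determinant of the identity minus a weighted Hankel matrix. They proved $p^{(1)}_{2n,0}=n^{-3/8+o(1)}$, and conjectured \cite[Conj.~7.1]{GP} that $p^{(\ell)}_{2n,0}=n^{-2\theta(\ell)+o(1)}$ for every fixed $\ell$, with
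\[
\theta(\ell)=-\frac1{2\pi}\int_0^\infty\log\Big(1-\Big|\frac{\Gamma(\ell/2+iu)}{\Gamma(\ell/2)}\Big|^2\Big)du .
\]
They also asked what happens when $\ell$ grows with $n$. For $\ell=1$ the matrix is a Hilbert matrix. The logarithms of determinants of this type are known up to $O(1)$ at non-critical parameters \cite{Ot,GK}; see also \cite{FG}. The persistence problem is critical, and there the remainder in \cite{Ot,GK} is $o(\log n)$.

For $\ell=\infty$, Kanzieper, Poplavskyi, Timm, Tribe and Zaboronski \cite{KPTTZ} found the leading order of $\log p^{(\infty)}_{N,k}$ when $k=o(\sqrt N/\log N)$. Larger $k$ are studied, again at leading order, in \cite{BJLS}. Constant terms are known for a different quantity, the probability of a long gap in the limiting ($N=\infty$) process of real eigenvalues. These go back to \cite{DZ,Fo15} and were proved by FitzGerald, Tribe and Zaboronski \cite{FTZ}. It was observed in \cite{KPTTZ} that a numerical fit for the constant term of $\log p^{(\infty)}_{N,0}$ is close to the gap constant, and this was left unexplained.

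To state our results, put $u=\sqrt\ell\,x/2$ and
\[
\varphi(x)=\Big(\frac\ell2\Big)^{iu}\frac{\Gamma(\ell/2-iu)}{\Gamma(\ell/2)},\qquad
\tau=\tau_N=\sqrt\ell\,\arsinh\sqrt{N/\ell}.
\]
For $\ell=\infty$ take the limits $\varphi(x)=e^{-x^2/4}$ and $\tau=\sqrt N$. In all cases $\frac12\log N\le\tau\le\sqrt N$. Define
\[
f(x)=\varphi(x)\varphi(-x),\qquad \omega(x)=\Im\frac{\varphi'(x)}{\varphi(x)},\qquad \sigma=\sqrt{-f''(0)/2},
\]
and, for $z\ge0$,
\[
g_z=1-(1-z^2)f,\qquad h_z=\log g_z,\qquad
\hat h_z(t)=\frac1{2\pi}\int_\R h_z(x)e^{itx}dx,\qquad \Psi_\ell(z)=\hat h_z(0).
\]
The constants in our formulas are
\begin{gather*}
E_\ell(z)=\sqrt z\,\exp\Big(\frac12\int_0^\infty t\,\hat h_z(t)^2dt\Big)\quad(z>0),\\
E_\ell(0)=\sqrt{\frac\sigma2}\,\exp\Big(\frac12\int_0^\infty\Big[t\,\hat h_0(t)^2-\frac{1-e^{-t}}t\Big]dt\Big),\\
K_\ell(z)=E_\ell(z)\exp\Big(\frac1{2\pi}\int_\R h_z(x)\,\omega(x)\,dx\Big).
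\end{gather*}
We show below that $\Psi_\ell(z)$ and $K_\ell(z)$ are continuous on $\Nb\times[0,\infty)$ and that $K_\ell(z)>0$.

\begin{theorem}\label{t:main}
There is an absolute constant $c>0$ such that, for even $N$ and uniformly in $\ell\in\Nb$,
\[
p^{(\ell)}_{N,0}=2K_\ell(0)\,e^{\tau\Psi_\ell(0)}\big(1+O(N^{-c})\big).
\]
For finite $\ell$ the exponent equals $-4\theta(\ell)\arsinh\sqrt{N/\ell}$.
\end{theorem}

\begin{corollary}\label{c:const}
For fixed $\ell\in\N$ we have $p^{(\ell)}_{2n,0}\sim2K_\ell(0)(8n/\ell)^{-2\theta(\ell)}$. Moreover,
\begin{align}
n^{3/8}p^{(1)}_{2n,0}&=\frac{2^{3/4}\pi^{3/2}e^{\frac92\zr'(-1)}}{\Gamma(1/4)^2}+O(n^{-c}),\label{e:one}\\
\log p^{(\infty)}_{2n,0}&=-\zr(\tfrac32)\sqrt{\frac n\pi}+\log2+\frac1{4\pi}\sum_{m\ge1}\frac1m\Big(\sum_{j=1}^{m-1}\frac1{\sqrt{j(m-j)}}-\pi\Big)+O(n^{-c}).\label{e:gin}
\end{align}
\end{corollary}

The proof gives the whole generating function, for both parities of $N$.

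\begin{theorem}\label{t:gen}
Fix $Z>0$. As $N\to\infty$, uniformly in $\ell\in\Nb$ and $0\le z\le Z$,
\[
\E\,z^{\cN}=(1+o(1))\,K_\ell(z)\,e^{\tau\Psi_\ell(z)}\big(1+(-1)^Ne^{-2z\tau/\sigma}\big).
\]
\end{theorem}

The mean of $\cN$ is of order $\tau$. The next result therefore covers the entire lower tail, the typical values, and the upper tail on the scale of the mean.

\begin{theorem}\label{t:local}
Fix $L>0$. Given $k$, let $z\ge0$ solve $\tau z\Psi_\ell'(z)=k$, and put $V=1+z\Psi_\ell''(z)/\Psi_\ell'(z)$, with $V=1$ if $k=0$. As $N\to\infty$, uniformly in $\ell\in\Nb$ and in $0\le k\le L\tau$ with $k\equiv N\bmod2$,
\begin{equation}\label{e:local}
p^{(\ell)}_{N,k}=(1+o(1))\,\frac{2K_\ell(z)}{\sqrt V}\,\frac{k^ke^{-k}}{k!}\,\frac{e^{\tau\Psi_\ell(z)}}{z^k}\qquad(0^0=1).
\end{equation}
In particular, for fixed $k$,
\begin{equation}\label{e:fixed}
p^{(\ell)}_{N,k}\sim2K_\ell(0)\,e^{\tau\Psi_\ell(0)}\,\frac{(\tau/\sigma)^k}{k!}.
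\end{equation}
\end{theorem}

\begin{remarks}
(i) The constant in \eqref{e:one} is $0.3384\ldots$. For $n=1,2,3$ the left-hand side is approximately $0.363$, $0.353$, $0.348$.

(ii) Continuity of $\Psi_\ell(0)=-4\theta(\ell)/\sqrt\ell$ at $\ell=\infty$ is \cite[Conj.~7.3]{GP}. If $\ell/N\to\alpha\in(0,\infty)$, then Theorem~\ref{t:main} gives the crossover
\[
\frac{\log p^{(\ell)}_{N,0}}{\sqrt N}\longrightarrow-\frac{\zr(3/2)}{\sqrt{2\pi}}\,\sqrt\alpha\,\arsinh\frac1{\sqrt\alpha}.
\]

(iii) For $\ell=1$ and $\ell=\infty$, the number $2E_\ell(0)$ is the gap constant of \cite{Fo15,FTZ}. Finite $N$ contributes the additional factor in $K_\ell(0)$ that contains $\omega$. Since $\omega=0$ for $\ell=\infty$, this explains the coincidence noticed in \cite{KPTTZ}.
\end{remarks}

The usual expansion of the determinant in traces is delicate at $z=0$, where $g_z$ has a double zero. We instead write the determinant in terms of Meixner--Pollaczek polynomials and use Gauss quadrature to factor it exactly. One factor is the product of $g_z$ over the positive zeros of a single polynomial, and it carries the whole singularity. The other is a Fredholm determinant that converges uniformly down to $z=0$.

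Section~\ref{s:ens} contains the determinant formula, and Section~\ref{s:asy} the proofs of the three theorems. The lemmas used there are proved in Sections~\ref{s:det} and~\ref{s:aux}. Section~\ref{s:open} says what remains open. The constants of Corollary~\ref{c:const} are computed in Appendix~\ref{s:app}.

\section{The ensemble and Meixner--Pollaczek polynomials}\label{s:ens}

Let $\ell$ be finite, and write $N=2n+\eps$ with $\eps\in\{0,1\}$. We denote the Beta function by $\mathrm B$ and put
\[
d_k=\sqrt{\frac{\Gamma(k+\ell)}{k!}},\qquad a_k=\sqrt{\frac{k(k+\ell-1)}\ell},\qquad
\phi_k(t)=\frac{d_k}{d_0}\tanh^k\frac t{\sqrt\ell}\,\sech^\ell\frac t{\sqrt\ell}.
\]
Let $\rho=1/(\sqrt\ell\,\mathrm B(\ell/2,1/2))$. By the beta integral, $f$ is the characteristic function of the probability density $\rho\phi_0$. Hence $w=f/(2\pi\rho)$ is a probability density with characteristic function $\phi_0$.

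Define polynomials by $P_{-1}=0$, $P_0=1$ and $xP_k=a_{k+1}P_{k+1}+a_kP_{k-1}$. Differentiation gives
\begin{equation}\label{e:ode}
\phi_k'=a_k\phi_{k-1}-a_{k+1}\phi_{k+1},
\end{equation}
so by induction
\begin{equation}\label{e:fourier}
\int_\R e^{itx}P_k(x)w(x)\,dx=i^k\phi_k(t).
\end{equation}
Since $\phi_k$ vanishes to order $k$ at $0$, the $P_k$ are orthogonal for $w$, and the symmetric recurrence makes them orthonormal. They are rescaled Meixner--Pollaczek polynomials.

The diagonalisation of weighted Hankel matrices by such polynomials is studied in \cite{KS,SS}, and its use for the present problem was proposed in \cite{GP}. We need the following form.

\begin{proposition}\label{p:det}
For all $N$ and $z$,
\[
\E\,z^{\cN}=z^\eps\det\Big(\int_\R P_{2p+\eps}P_{2q+\eps}\,g_z\,w\,dx\Big)_{p,q=0}^{n-1}.
\]
\end{proposition}

\begin{proof}
Let
\[
A_{pq}=d_{2p}d_{2q}\frac{\mathrm B(p+q+1/2,\ell)}{2^{\ell-1}\Gamma(\ell/2)^2}.
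\]
By \eqref{e:fourier}, Plancherel's theorem and the substitution $y=\tanh(t/\sqrt\ell)$,
\[
(-1)^{p+q}\int P_{2p}P_{2q}fw\,dx=\rho\int\phi_{2p}\phi_{2q}\,dt=A_{pq}.
\]
For even $N$ the claim is thus the identity $\E z^{\cN}=\det(\delta_{pq}-(1-z^2)A_{pq})_{p,q=0}^{n-1}$ of \cite[Prop.~1.2]{GP}.

For odd $N$ we use the bordered determinant of \cite[Sec.~3]{FIK}, whose entries are the skew products evaluated in \cite[Lemma~2.3]{GP}. It states that $\E z^{\cN}$ is a constant multiple of
\[
z\det\Big[\ \frac{\ell!\,\big(\delta_{pq}-(1-z^2)A_{pq}\big)}{(2q+\ell)\,d_{2p}d_{2q}}\ \Big|\ \int_{-1}^1y^{2p}(1-y^2)^{\ell/2-1}dy\ \Big]_{0\le p\le n,\ 0\le q<n}.
\]
Fourier inversion of \eqref{e:fourier} at $x=0$ shows that the last column is proportional to $(-1)^pP_{2p}(0)/d_{2p}$. After rescaling rows and columns, the matrix is therefore $[\int P_{2p}P_{2q}g_zw\mid P_{2p}(0)]$.

Row and column operations replace each $P_{2p}$ by $x^{2p}$, and turn the last column into $(1,0,\dots,0)^T$. What remains is $\det(\int x^{2p+1}x^{2q+1}g_zw)_{p,q=0}^{n-1}$, a constant multiple of the asserted determinant. Setting $z=1$ fixes the constant.
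\end{proof}

Since $0<f\le1$, the matrix $(\int P_{2p+\eps}P_{2q+\eps}fw)$ has its spectrum in $[0,1]$. So $(\cN-\eps)/2$ is distributed as a sum of $n$ independent Bernoulli variables. This property passes to the limit $\ell\to\infty$; compare \cite{Fo24} for the Ginibre case.

\section{Asymptotic analysis of the determinant}\label{s:asy}

From now on $N$ is large. The positive constants $C,c$, and those implied by $O(\cdot)$, may change from line to line. They may depend on $Z$ and on the number $\eta$ below, but never on $N$, $\ell$ or $z$. We often drop the subscript $z$. Horizontal lines are oriented from left to right.

For a finite symmetric signed measure $\nu$ on $\R$ let $s_\nu(\zeta)=\int\nu(dt)/(\zeta-t)$. If $F$ is even, analytic and exponentially decaying in $|\Im\zeta|\le y$, then Cauchy's formula reads
\begin{equation}\label{e:cauchy}
\int F\,d\nu=-\frac1{\pi i}\int_{\R+iy}F(\zeta)s_\nu(\zeta)\,d\zeta .
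\end{equation}
We also use the elementary bound
\begin{equation}\label{e:elem}
\frac{t^2+\eta^2}{|\zeta^2-t^2|}\le\frac{4|\zeta|^2}{\eta^2}\qquad(t\in\R,\ \Im\zeta\ge\eta>0),
\end{equation}
which follows from $|{\pm t}-i\eta|\le|{\pm t}-\zeta|+|\zeta|\le2|\zeta|\,|{\pm t}-\zeta|/\eta$.

The first lemma collects the properties of the symbol. It is proved in Subsection~\ref{s:symbol}.

\begin{lemma}\label{l:symbol}
Let $\ell\in\Nb$ and $\zeta=x+iy$ with $|y|\le1/4$. Then $\varphi(\zeta)$ is analytic in $\zeta$, continuous in $(\ell,\zeta)$, and its modulus decreases in $|x|$. Moreover $1/2\le\sigma^2\le3/2$ and
\begin{gather*}
cf(x)\le|\varphi(\zeta)|\le Cf(x)^{1/4},\qquad|\varphi'(\zeta)/\varphi(\zeta)|\le C(1+|\zeta|),\\
e^{-3x^2/2}\le f(x)\le\min\{Ce^{-c|x|},(1+x^2/2)^{-1}\}.
\end{gather*}
There is an absolute constant $z_0\in(0,1)$ with the following properties.
\begin{itemize}
\item[(A)] For some absolute $\eta\in(0,1/16]$ and all $0<z\le z_0$, the only zeros of $g_z$ in $|y|\le\eta$ are simple zeros $\pm i\kappa$ with $0<\kappa\le\eta/2$. We have $\kappa=(z/\sigma)(1+O(z^2))$ and $|g_z'(i\kappa)|\ge c\kappa$, and $|g_z|\ge c$ on $\R+i\eta$.
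\item[(B)] For some $\eta=\eta(Z)\in(0,1/16]$ and all $z_0\le z\le Z$, we have $|g_z|\ge c$ in $|y|\le\eta$.
\end{itemize}
\end{lemma}

In particular $|f(\zeta)|\le Cf(x)^{1/2}$, and $g_z(x)\ge x^2/(2+x^2)$ on $\R$. By dominated convergence, $\Psi_\ell(z)$ and $\int h_z\omega$ are continuous on $\Nb\times[0,\infty)$.

Now let $\ell$ be finite, and let $x_1,\dots,x_n$ be the positive zeros of $P_N$. Define
\[
Q_N(\zeta)=\int\frac{P_N(x)w(x)}{\zeta-x}dx,\qquad G_N=2ia_NP_NQ_N,\qquad R_N=i\frac{P_{N-1}}{P_N}.
\]
Then $P_{N-1}/P_N=s_{\nu_N}$, where the symmetric measure $\nu_N$ has mass $P_{N-1}(x)/P_N'(x)>0$ at each zero $x$ of $P_N$. In particular
\begin{equation}\label{e:Rimag}
R_N(iy)=\int\frac{y\,\nu_N(dt)}{t^2+y^2}\qquad(y>0).
\end{equation}
For $\zeta,\zeta'$ on the line $\Lambda=\R+i/8$ put
\[
S_N(\zeta,\zeta')=\int\frac{t^2\,\nu_N(dt)}{g(t)(\zeta^2-t^2)(\zeta'^2-t^2)},\qquad
\cK_N(\zeta,\zeta')=\frac{g(\zeta)-1}{2\pi}\,G_N(\zeta)\,S_N(\zeta,\zeta').
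\]
Define $S$ and $\cK$ in the same way, with $dt/\pi$ in place of $\nu_N$ and $1$ in place of $G_N$. Determinants of such kernels are Fredholm series on $\Lambda$. The next two lemmas are proved in Section~\ref{s:det}.

\begin{lemma}\label{l:factor}
For $z>0$ we have $\displaystyle\E\,z^{\cN}=z^\eps\prod_{j=1}^ng(x_j)\cdot\det(I+\cK_N)$.
\end{lemma}

\begin{lemma}\label{l:limit}
For $\ell\in\Nb$ and $z\ge0$ we have $\det(I+\cK)=E_\ell(z)$. This is a positive continuous function on $\Nb\times[0,\infty)$.
\end{lemma}

To analyse the two factors in Lemma~\ref{l:factor}, set
\[
m_N=\int_0^\infty\phi_N\,dt,\qquad\Phi_N(\zeta)=\frac1{m_N}\int_0^\infty e^{i\zeta(t-\tau)}\phi_N(t)\,dt,
\]
\[
U_N(\zeta)=\frac{\Phi_N(-\zeta)+(-1)^Ne^{2i\tau\zeta}\Phi_N(\zeta)}{\varphi(-\zeta)}.
\]
Fourier inversion of \eqref{e:fourier}, and the identity $(\zeta-x)^{-1}=-i\int_0^\infty e^{it(\zeta-x)}dt$, give
\begin{equation}\label{e:PQ}
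P_N(\zeta)=\rho\,i^Nm_Ne^{-i\tau\zeta}\frac{U_N(\zeta)}{\varphi(\zeta)},\qquad
Q_N(\zeta)=(-i)^{N+1}m_Ne^{i\tau\zeta}\Phi_N(\zeta)
\end{equation}
for $0<\Im\zeta\le1/4$. The zeros of $P_N$ are real, so $U_N$ does not vanish in this strip, and it is positive on the imaginary axis. We take the branch of $\log U_N$ that is real there.

The following two lemmas, proved in Subsections~\ref{s:Phi} and~\ref{s:line}, are the source of the uniformity in $\ell$.

\begin{lemma}\label{l:Phi}
We have $\Phi_N(\zeta)=\varphi(\zeta)+O(N^{-1/2})$, uniformly in $\ell$ and $|\Im\zeta|\le1/4$.
\end{lemma}

\begin{lemma}\label{l:line}
Fix $0<\eta\le1/16$ and define $X>0$ by $f(X)=N^{-\eta/4}$. For $\zeta=x+iy$ with $\eta\le y\le1/8$,
\begin{gather}
|G_N(\zeta)|+|R_N(\zeta)|\le C|\zeta|^3,\qquad|\varphi(-\zeta)\log U_N(\zeta)|\le C|\zeta|^5,\label{e:global}\\
|G_N(\zeta)-1|+|R_N(\zeta)-1|+|R_N'(\zeta)|+|\log U_N(\zeta)|\le CN^{-c}\quad\text{if }|x|\le X.\label{e:near}
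\end{gather}
\end{lemma}

By Lemma~\ref{l:symbol} we have $X\le C\log N$. Since $f^{1/8}\le N^{-\eta/64}f^{1/16}$ for $|x|\ge X$, we also have
\begin{equation}\label{e:tail}
\sup_{|x|\ge X}(1+|x|)^6f(x)^{1/8}+\int_{|x|\ge X}(1+|x|)^6f(x)^{1/8}dx\le CN^{-c}.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:gen}]
It suffices to obtain uniform estimates for finite $\ell$. Indeed, a Ginibre matrix almost surely has simple spectrum, so both sides of each statement converge as $\ell\to\infty$ with $N$ fixed.

Let $z>0$, and let $\eta$ be as in case (A) or (B) of Lemma~\ref{l:symbol}. We write out case (A). In case (B) the argument is the same, with all terms containing $\kappa$ omitted.

\emph{Step 1: the product.} Choose $y\in(0,\kappa)$ so that $h$ is analytic in $|\Im\zeta|\le y$. By \eqref{e:PQ},
\begin{equation}\label{e:logder}
P_N'/P_N=-i\tau-\varphi'/\varphi+U_N'/U_N .
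\end{equation}
Apply \eqref{e:cauchy} to $h$ and to the counting measure of the zeros of $P_N$. Since $g(0)=z^2$ and $\Re(\varphi'/\varphi)$ is odd on $\R$, we get
\[
\log\Big(z^\eps\prod_{j=1}^ng(x_j)\Big)=\frac1{2\pi}\int_\R h\,(\tau+\omega)\,dx-\frac1{2\pi i}\int_{\R+iy}h\,\frac{U_N'}{U_N}\,d\zeta .
\]
Integrate the last term by parts and move the contour past $i\kappa$. Including its sign, the term becomes
\[
\log U_N(i\kappa)+\frac1{2\pi i}\int_{\R+i\eta}\frac{g'}g\log U_N\,d\zeta .
\]
On this line $|g'/g|\le C|\zeta||\varphi(\zeta)\varphi(-\zeta)|$. The part $|x|\le X$ of the integral is $O(N^{-c})$ by \eqref{e:near}. For $|x|>X$ the integrand is at most $C|\zeta|^6f(x)^{1/4}$ by \eqref{e:global}, so \eqref{e:tail} applies. Hence
\begin{equation}\label{e:prod}
z^\eps\prod_{j=1}^ng(x_j)=U_N(i\kappa)\exp\Big(\tau\Psi_\ell(z)+\frac1{2\pi}\int h\,\omega\,dx+O(N^{-c})\Big).
\end{equation}

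\emph{Step 2: the Fredholm determinant.} Write $x=\Re\zeta$ and $x'=\Re\zeta'$. The bound $t^2/g(t)\le2+t^2$, together with \eqref{e:elem}, \eqref{e:Rimag} and \eqref{e:global}, gives
\begin{equation}\label{e:Kbound}
|S_N|+|S|\le C|\zeta\zeta'|^2,\qquad|\cK_N|+|\cK|\le Cf(x)^{1/2}|\zeta|^5|\zeta'|^2 .
\end{equation}
Thus both kernels are bounded in the norm
\[
\|\cK\|=\sup f(x)^{-1/4}f(x')^{1/8}|\cK(\zeta,\zeta')|.
\]
By Hadamard's inequality the Fredholm series is Lipschitz on bounded sets for this norm; see \cite[Lemma~3.4.5]{AGZ}, applied with the finite measure $f^{1/8}dx$. Pairs with $|x|>X$ or $|x'|>X$ contribute $O(N^{-c})$ to $\|\cK_N-\cK\|$, by \eqref{e:Kbound} and \eqref{e:tail}.

Now let $|x|,|x'|\le X$. Split $1/g=1+(1/g-1)$ and put
\[
F(\xi)=\frac{\xi^2\,(1/g(\xi)-1)}{(\zeta^2-\xi^2)(\zeta'^2-\xi^2)}.
\]
We treat the summand $1$ by partial fractions, and the other summand by \eqref{e:cauchy} and a shift of contour. This yields
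\begin{align*}
S_N-S={}&i\,\frac{\zeta(R_N(\zeta)-1)-\zeta'(R_N(\zeta')-1)}{\zeta^2-\zeta'^2}
+\frac1\pi\int_{\R+i\eta}F(\xi)(R_N(\xi)-1)\,d\xi\\
&+2i\,(R_N(i\kappa)-1)\Res_{i\kappa}F .
\end{align*}
The first term is $O(N^{-c})$ by \eqref{e:near}, because $|\zeta+\zeta'|\ge1/4$. In the second we have $|\zeta\pm\xi|,|\zeta'\pm\xi|\ge1/16$, so $|F(\xi)|\le C|\xi|^2|f(\xi)|$. This term is $O(N^{-c})$ by \eqref{e:global}--\eqref{e:tail}. The residue is $O(\kappa^2/|g'(i\kappa)|)=O(\kappa)$.

Using also \eqref{e:near} for $G_N$, we obtain $\|\cK_N-\cK\|\le C(N^{-c}+\kappa|R_N(i\kappa)-1|)$. Lemmas~\ref{l:factor} and~\ref{l:limit} and \eqref{e:prod} now give
\begin{equation}\label{e:master}
\E\,z^{\cN}=K_\ell(z)\,e^{\tau\Psi_\ell(z)}\,U_N(i\kappa)\Big(1+O\big(N^{-c}+\kappa|R_N(i\kappa)-1|\big)\Big).
\end{equation}

\emph{Step 3: conclusion.} Let $N$ be even and let $z\downarrow0$ in \eqref{e:master}. Then $\kappa\to0$, the function $R_N$ is analytic at $0$, and $U_N(0)=2$. This proves Theorem~\ref{t:main}.

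For Theorem~\ref{t:gen}, case (B) is already complete, since $e^{-2z\tau/\sigma}\to0$ there. In case (A), fix a small $y>0$. For $\kappa\ge y$ we have $R_N(i\kappa)\to1$ uniformly, by Lemma~\ref{l:line} with $y$ in place of $\eta$. For $\kappa\le y$, \eqref{e:Rimag} gives $0\le\kappa R_N(i\kappa)\le yR_N(iy)\to y$. As $y$ is arbitrary, the error in \eqref{e:master} is uniformly $o(1)$.

Finally, $\Phi_N(0)=1$ and Lemma~\ref{l:Phi} imply $\Phi_N(\pm i\kappa)=e^{O(\kappa)}$. Therefore
\[
U_N(i\kappa)=(1+o(1))\big(1+(-1)^Ne^{-2\kappa(\tau+O(1))}\big).
\]
If $z\le\tau^{-1/2}$, then $\kappa(\tau+O(1))=(1+o(1))z\tau/\sigma$, and $1\pm e^{-s(1+o(1))}\sim1\pm e^{-s}$ uniformly in $s>0$. If $z>\tau^{-1/2}$, both exponentials tend to $0$. This proves Theorem~\ref{t:gen} for $z>0$, and $z=0$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Put $q=z^2f/g_z\in(0,1]$, so that $z\partial_zq=2q(1-q)$. Then
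\[
\mu(z):=z\Psi_\ell'(z)=\frac1\pi\int_\R q\,dx,\qquad
v(z):=z\mu'(z)=\frac2\pi\int_\R q(1-q)\,dx,\qquad|zv'(z)|\le2v(z),
\]
and $V=v/\mu$. As $z\downarrow0$ we have $q(zy)\to(1+\sigma^2y^2)^{-1}$ uniformly in $\ell$, with the bound $q(zy)\le(1+y^2/2)^{-1}$. So $\mu/z$ and $v/z$ extend to positive continuous functions on $\Nb\times[0,\infty)$, both equal to $1/\sigma$ at $z=0$.

Since $f\ge e^{-3x^2/2}$, the function $\mu$ increases to infinity uniformly in $\ell$. Hence the solution $z$ is unique and bounded, and $\tau z\asymp\tau v(z)\asymp k$. By passing to subsequences we may assume that $k$ is fixed or that $k\to\infty$.

Let $k$ be fixed. For each $y\ge0$, Theorem~\ref{t:gen} gives
\[
\frac{\E\,(y\sigma/\tau)^{\cN}}{K_\ell(0)e^{\tau\Psi_\ell(0)}}\longrightarrow e^y+(-1)^ke^{-y}.
\]
The left-hand sides are polynomials in $y$ with nonnegative coefficients, so they are locally bounded in $\mathbb C$. By Vitali's theorem their coefficients converge, which is \eqref{e:fixed}. Since $z\tau/\sigma\to k$, $\tau(\Psi_\ell(z)-\Psi_\ell(0))\to k$ and $V\to1$, this is equivalent to \eqref{e:local}.

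Let $k\to\infty$, and put $s^2=\tau v(z)\to\infty$. Define $\cN_z$ by $\mathbb P[\cN_z=j]=z^jp^{(\ell)}_{N,j}/\E z^{\cN}$. Then $(\cN_z-\eps)/2$ is again a sum of independent Bernoulli variables. By Theorem~\ref{t:gen} and Taylor's formula, for each real $t$,
\[
\E\,e^{t(\cN_z-k)/s}=(1+o(1))\exp\Big(\tau\Psi_\ell(ze^{t/s})-\tau\Psi_\ell(z)-\frac{kt}s\Big)\longrightarrow e^{t^2/2}.
\]
So $\cN_z$ has mean $k+o(s)$ and variance $(1+o(1))s^2$.

A sum of independent Bernoulli variables with mean $a$ and variance $b^2$ takes the integer value $j$ with probability $(2\pi b^2)^{-1/2}e^{-(j-a)^2/2b^2}+O(b^{-2})$, with an absolute constant; see \cite{Pi}. Thus $\mathbb P[\cN_z=k]\sim2/\sqrt{2\pi s^2}$, where $s^2=kV$. Theorem~\ref{t:gen} and Stirling's formula now give \eqref{e:local}.
\end{proof}

\section{Proof of Lemma~\ref{l:factor} and Lemma~\ref{l:limit}}\label{s:det}

\begin{proof}[Proof of Lemma~\ref{l:factor}]
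Let $\lambda$ be the Gauss quadrature measure of $w$. It has mass $1/(a_NP_N'(x)P_{N-1}(x))$ at each zero $x$ of $P_N$, and it is exact for polynomials of degree less than $2N$. With $c_j=\nu_N(\{x_j\})$, put
\[
e_j(x)=\sqrt{2a_Nc_j}\;\frac{x_jP_N(x)}{x^2-x_j^2},\qquad1\le j\le n.
\]
The polynomial $e_j$ vanishes at all nodes except $\pm x_j$, where $e_j^2=1/(2\lambda(\{x_j\}))$. So the $e_j$ form an orthonormal basis of the span of $P_\eps,P_{\eps+2},\dots,P_{N-2}$, and $\int e_je_kg\,d\lambda=g(x_j)\delta_{jk}$.

Quadrature applied to $(P_N(\zeta)-P_N(x))/(\zeta-x)$ shows that $w\,dx-\lambda$ has Stieltjes transform $Q_N/P_N$. Applying \eqref{e:cauchy} to this measure and to $F=(g-1)e_je_k$, we get
\[
\int e_je_k\,g\,w\,dx=g(x_j)\delta_{jk}+\frac1\pi\int_\Lambda(g(\zeta)-1)G_N(\zeta)\,\frac{\sqrt{c_j}\,x_j}{\zeta^2-x_j^2}\,\frac{\sqrt{c_k}\,x_k}{\zeta^2-x_k^2}\,d\zeta .
\]
Insert this in Proposition~\ref{p:det}, take the factor $g(x_j)$ out of row $j$, and use $\det(I+AB)=\det(I+BA)$. The resulting kernel is $\cK_N$, because the sum over positive zeros is half of the integral against $\nu_N$. A zero at the origin contributes nothing.
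\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:limit}]
The bound \eqref{e:Kbound} for $\cK$ holds for all $\ell\in\Nb$ and $0\le z\le Z$. By dominated convergence, $\det(I+\cK)$ is continuous in $(\ell,z)$.

Let $z>0$. We evaluate the determinant by a standard Wiener--Hopf argument, in the manner of \cite{BE,Eh}. For a symbol $a$ with $a-a(\infty)$ having Fourier transform $\hat a\in L^1$, let $W(a)$ be $a(\infty)I$ plus the operator on $L^2(0,\infty)$ with kernel $\hat a(s-t)$. For even $a$, let $H(a)$ have kernel $\hat a(s+t)$, and put $D(a)=W(a)-H(a)$.

The sine transform turns $D(a)$ into multiplication by $a$. If $\hat a$ is a Schwartz function, then $H(a)$ is trace class and depends continuously on $\hat a$ in trace norm.

Since $\int_0^\infty e^{i\zeta t}\sin(xt)\,dt=x/(x^2-\zeta^2)$, we have
\[
S(\zeta,\zeta')=\int_0^\infty e^{i\zeta t}\big(D(g)^{-1}e^{i\zeta'\cdot}\big)(t)\,dt,\qquad
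\int_\Lambda\frac{g(\zeta)-1}{2\pi}e^{i\zeta(s+t)}d\zeta=\hat g(s+t).
\]
After conjugation by $|f(\zeta)|^{1/2}$, the first identity writes $\cK$ as a product of two Hilbert--Schmidt operators. Exchanging them and using the second identity gives
\[
\det(I+\cK)=\det\big(I+H(g)D(g)^{-1}\big)=\det T(1),\qquad T(r)=W(e^{rh})D(e^{-rh}).
\]
Write $H=H(h)$, $D=D(h)$ and $W(h)=W_-+W_+$, where $W_\pm$ has kernel $\hat h(s-t)1_{\pm(s-t)>0}$. Then $T(r)=e^{rW_-}e^{rW_+}e^{-rD}$ and $[W_-,W_+]=H^2$. Consequently $[D,W_+]=H^2-[H,W_+]$, and
\begin{align*}
\frac d{dr}\log\det T(r)&=\Tr\big(W_-+W_+-e^{rW_+}De^{-rW_+}\big)\\
&=\Tr H+\int_0^r\Tr\big(e^{r'W_+}[D,W_+]e^{-r'W_+}\big)dr'=\Tr H+r\Tr H^2 .
\end{align*}
Here $\Tr H=\int_0^\infty\hat h(2t)dt=h(0)/4=\frac12\log z$ and $\Tr H^2=\int_0^\infty t\hat h(t)^2dt$. Hence $\det(I+\cK)=E_\ell(z)$.

It remains to let $z\downarrow0$. Integration by parts and a shift of contour, in case (A) of Lemma~\ref{l:symbol}, give
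\[
t\,\hat h_z(t)=-\frac1{2\pi i}\int_\R\frac{g'}ge^{itx}dx=-e^{-\kappa t}+O(e^{-\eta t}),\qquad t>0 .
\]
By Frullani's integral,
\[
E_\ell(z)^2=\frac z{2\kappa}\exp\int_0^\infty\Big[t\,\hat h_z(t)^2-\frac{e^{-2\kappa t}-e^{-t}}t\Big]dt .
\]
The integrand is $O(e^{-\eta t})$ uniformly in $z$. Also $\hat h_z\to\hat h_0$ and $z/\kappa\to\sigma$. So $E_\ell(z)\to E_\ell(0)$, and the integral defining $E_\ell(0)$ converges. In particular $E_\ell(0)>0$.
\end{proof}

\section{Auxiliary results used in Section~\ref{s:asy}}\label{s:aux}

\subsection{Proof of Lemma~\ref{l:symbol}}\label{s:symbol}

Let $\ell$ be finite and put $b_j=(\ell+2j)/\sqrt\ell\ge1$ for $j\ge0$. The product formula for $\Gamma$ gives
\[
(\log\varphi)''(\zeta)=-\sum_j\frac1{(b_j-i\zeta)^2},\qquad
f(x)=\prod_j\Big(1+\frac{x^2}{b_j^2}\Big)^{-1},
\]
\[
|\varphi(x+iy)|=\varphi(iy)\prod_j\Big(1+\frac{x^2}{(b_j+y)^2}\Big)^{-1/2}.
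\]
Comparison with an integral shows $\frac12\le\sigma^2=\sum b_j^{-2}\le\frac12+\frac1\ell$. With $\psi=\Gamma'/\Gamma$ we also have $|\varphi'(0)|=\frac{\sqrt\ell}2(\log\frac\ell2-\psi(\frac\ell2))\le\ell^{-1/2}$. This proves the bound on $\varphi'/\varphi$, the estimate $\varphi(iy)\asymp1$, and the locally uniform convergence $\varphi\to e^{-\zeta^2/4}$ as $\ell\to\infty$.

With $s=x^2/b_j^2$ we have $(1+s)^{1/2}\le1+x^2/(b_j+y)^2\le(1+s)^2$, which gives the bounds on $|\varphi|$. Next, $1+\sigma^2x^2\le1/f(x)\le e^{\sigma^2x^2}$ and
\[
-\log f(x)\ge\frac{\sqrt\ell}2\int_{\sqrt\ell}^\infty\frac{x^2\,db}{x^2+b^2}
=\frac{\sqrt\ell\,|x|}2\arctan\frac{|x|}{\sqrt\ell}\ge\frac{|x|}2\arctan|x| .
\]
All these bounds pass to $\ell=\infty$.

The function $g_0(\zeta)/\zeta^2$ is continuous in $(\ell,\zeta)$ and positive for real $\zeta$. Moreover $g_0\to1$ uniformly as $|x|\to\infty$. By compactness there is $\eta\in(0,1/16]$ such that, for every $\ell$, the double zero at $0$ is the only zero of $g_0$ in $|y|\le\eta$, and $|g_0|\ge c$ on the boundary of this strip.

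By Rouch\'e's theorem, $g_z=g_0+z^2f$ has exactly two zeros in the strip for small $z$. They are $\pm i\kappa$, where $1-z^2=1/f(i\kappa)=1-\sigma^2\kappa^2+O(\kappa^4)$. At these points $|g_z'|=|f'/f|\ge2\sigma^2\kappa$. This proves (A). Part (B) holds because $g_z\ge z_0^2$ on $\R$ and $g_z'$ is bounded in the strip.\qed

\subsection{Proof of Lemma~\ref{l:Phi}}\label{s:Phi}

Put $r=\tau/\sqrt\ell$, $\beta=\coth r-1$ and $\beta'=1-\tanh r$. From $\sinh^2r=N/\ell$ we get
\[
0<\beta'\le\beta\le\sqrt{\ell/N},\qquad\beta'<1,\qquad
N\beta^2=(N+\ell)\beta'^2=:\gamma\le\ell,\qquad N\beta+(N+\ell)\beta'=\ell .
\]
For $s\in\R$ let $y=\frac12(1-e^{-2s/\sqrt\ell})<\frac12$ and $\Theta(s)=\sqrt\ell\,s-\ell y\ge0$. The addition formulas for $\sinh$ and $\cosh$ give
\[
\frac{\phi_N(\tau+s)}{\phi_N(\tau)}1_{s>-\tau}=e^{-\Theta(s)}\chi(y),\qquad
\chi(y)=e^{-\ell y}\frac{(1+\beta y)_+^N}{(1-\beta'y)^{N+\ell}} .
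\]
The substitution $t=\frac\ell2e^{-2s/\sqrt\ell}$ shows that $\varphi$ is the characteristic function of the density proportional to $e^{-\Theta}$. So we have to show that $\chi$ is close to $1$.

We have $\chi(0)=1$ and, for $y>-1/\beta$,
\begin{equation}\label{e:chi}
\frac{\chi'(y)}{\chi(y)}=\frac{\gamma y}{1-\beta'y}-\frac{\gamma y}{1+\beta y}
=\frac{\gamma(\beta+\beta')y^2}{(1+\beta y)(1-\beta'y)} .
\end{equation}
Thus $\chi\le1$ for $y\le0$. For $y\ge0$ we have $\chi'/\chi\le\ell y/(1-2y)=\frac12\,d\Theta/dy$. Hence $\max(\chi,1)\le e^{\Theta/2}$ everywhere.

If $y\ge-1/(2\beta)$, the last denominator in \eqref{e:chi} is at least $1/2$, so $|\log\chi|\le\frac43N^{-1/2}|\sqrt\ell\,y|^3$. Otherwise $|\chi-1|\le1\le(2\beta|y|)^3$. In both cases
\[
|\chi-1|\le8N^{-1/2}|\sqrt\ell\,y|^3e^{\Theta/2}.
\]
Finally, $\Theta(0)=\Theta'(0)=0$ and $\Theta''=2e^{-2s/\sqrt\ell}$. For $s\le0$ this gives $\Theta\ge s^2$, while $|\sqrt\ell\,y|\le|s|e^{2|s|}$. For $s\ge0$ it gives $s-\frac12\le\Theta\le s^2$, while $\sqrt\ell\,y\le s$. Therefore
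\[
\int_\R e^{|s|/4}e^{-\Theta}|\chi-1|\,ds\le CN^{-1/2},\qquad
\int_\R e^{|s|/4}e^{-\Theta}ds\le C,\qquad\int_\R e^{-\Theta}ds\ge c,
\]
and the lemma follows.\qed

\subsection{Proof of Lemma~\ref{l:line}}\label{s:line}

Integrating \eqref{e:ode} over $(0,\infty)$ gives $a_1m_1=1$ and $a_km_{k-1}=a_{k+1}m_{k+1}$ for $k\ge1$. Since $m_0=1/(2\rho)$, we get $2\rho a_Nm_{N-1}m_N=1$. So \eqref{e:PQ} yields
\begin{equation}\label{e:GR}
G_N=\frac{m_N}{m_{N-1}}\,\frac{\Phi_N}\varphi\,U_N,\qquad
R_N=\frac{m_{N-1}}{m_N}\,e^{i(\tau_N-\tau_{N-1})\zeta}\,\frac{U_{N-1}}{U_N}.
\end{equation}
By the Cauchy--Schwarz inequality, $m_k^2\le(1+1/k)m_{k-1}m_{k+1}$. Also $m_{k+1}/m_{k-1}=a_k/a_{k+1}=1+O(1/k)$. Thus $m_k/m_{k\pm1}\le1+O(1/k)$, and hence $m_N/m_{N-1}=1+O(1/N)$. Moreover $0\le\tau_N-\tau_{N-1}\le\sqrt N-\sqrt{N-1}$.

Let $\delta=N^{-1/2}+e^{-\eta\tau}$, so that $\delta\le2N^{-\eta/2}$ and $\delta\tau\le C$. By Lemma~\ref{l:Phi}, $\varphi(-\zeta)(U_N(\zeta)-1)=O(\delta)$ for $\eta/2\le y\le1/4$. Cauchy's estimate and the bound on $\varphi'/\varphi$ then give
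\begin{equation}\label{e:U}
|U_N(\zeta)-1|+|U_N'(\zeta)|\le\frac{C_0\,\delta\,|\zeta|}{|\varphi(-\zeta)|}\qquad(\eta\le y\le1/8).
\end{equation}
For $|x|\le X$ we have $|\varphi(\pm\zeta)|\ge cN^{-\eta/4}$ and $|\zeta|\le C\log N$. So \eqref{e:near} follows from \eqref{e:GR}, Lemma~\ref{l:Phi}, and \eqref{e:U} for $N$ and $N-1$.

For a positive symmetric measure $\nu$ we have $s_\nu(\zeta)=\zeta\int\nu(dt)/(\zeta^2-t^2)$. Hence \eqref{e:elem} implies
\[
|s_\nu(\zeta)|\le4|\zeta/\eta|^3|s_\nu(i\eta)|.
\]
This applies to $P_NQ_N=\int P_N(t)^2w(t)\,dt/(\zeta-t)$, to $P_{N-1}/P_N$, and to $P_N'/P_N$. The values at $i\eta$ are controlled by \eqref{e:near}, \eqref{e:logder} and \eqref{e:U}. We obtain the first bound in \eqref{e:global}, and also $|U_N'/U_N|\le C\tau|\zeta|^3$.

If the right-hand side of \eqref{e:U} is at most $1/2$, then $|U_N'/U_N|\le1$. If it is not, then $\tau\le C/\delta\le C|\zeta|/|\varphi(-\zeta)|$. In both cases
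\[
|U_N'(\zeta)/U_N(\zeta)|\le C|\zeta|^4/|\varphi(-\zeta)| .
\]
The right-hand side increases with $|x|$. Integrating from $iy$ to $x+iy$ gives the second bound in \eqref{e:global}.\qed

\section{Open problems}\label{s:open}

We have not determined the best exponent $c$ in Theorem~\ref{t:main}. The estimates of Section~\ref{s:aux} suggest that the true error is $O(1/a_N)$. This would be $O(1/N)$ for fixed $\ell$ and $O(N^{-1/2})$ for the Ginibre ensemble.

Theorem~\ref{t:local} does not cover $k/\tau\to\infty$. Proposition~\ref{p:det} and Lemma~\ref{l:factor} are exact for every $z>0$, but our estimates need $z$ to be bounded.

Finally, Kac polynomials of finite degree are not described by this ensemble. We make no claim about the constant in their persistence probability.

\appendix
\section{Proof of Corollary~\ref{c:const}}\label{s:app}

The first claim follows from $\arsinh\sqrt{2n/\ell}=\frac12\log(8n/\ell)+O(\ell/n)$.

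\emph{The case $\ell=1$.} Here $f(x)=\sech(\pi x/2)$, $2\sigma=\pi/\sqrt2$ and $g_0(x)=\tanh(\pi x/4)\tanh(\pi x/2)$. The classical formula $\int_0^\infty\log\tanh(ax)\cos(tx)\,dx=-\frac\pi{2t}\tanh\frac{\pi t}{4a}$ gives
\[
t\,\hat h_0(t)=-\tfrac12\big(\tanh t+\tanh\tfrac t2\big),\qquad\Psi_1(0)=-\tfrac34 .
\]
With $r_1(t)=e^{-t}/(1+e^{-t})^2$ and $r_2(t)=e^{-t}/(1+e^{-2t})$ one checks that
\begin{equation}\label{e:rr}
\big(t\hat h_0(t)\big)^2=1-r_1(t)-r_1(2t)-r_2(t),\qquad
\frac{t\hat h_0(t)}{\sinh t}=-r_1(t)-r_2(t).
\end{equation}
If $r$ has Mellin transform $\Gamma(s)\mathcal D(s)$, then $J[r]:=\int_0^\infty(r(t)-r(0)e^{-t})\,dt/t=\mathcal D'(0)$. For $r_1$ we have $\mathcal D(s)=(1-2^{2-s})\zr(s-1)$, and for $r_2$ the function $\mathcal D$ is Dirichlet's beta function. Thus
\[
J_1:=J[r_1]=-\tfrac13\log2-3\zr'(-1),\qquad
J_2:=J[r_2]=\log\frac{\Gamma(1/4)^2}{2^{3/2}\pi},
\]
and $J[r_1(2\,\cdot)]=J_1-\frac14\log2$. The first identity in \eqref{e:rr} gives
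\[
2E_1(0)=\sqrt{2\sigma}\,\exp\big(-J_1-\tfrac12J_2+\tfrac18\log2\big).
\]
Gauss's integral for $\psi$ shows that $\omega(x)=\int_0^\infty\big(\frac{\cos xt}{2\sinh t}-\frac{e^{-t}}{2t}\big)dt$. By the second identity in \eqref{e:rr},
\[
\frac1{2\pi}\int_\R h_0\,\omega\,dx=\int_0^\infty\Big(\frac{\hat h_0(t)}{2\sinh t}+\frac{3e^{-t}}{8t}\Big)dt=-\frac{J_1+J_2}2 .
\]
Hence $2K_1(0)=2^{15/8}\pi^{3/2}e^{\frac92\zr'(-1)}/\Gamma(1/4)^2$. Multiplying by $8^{-3/8}$ gives \eqref{e:one}.

\emph{The case $\ell=\infty$.} Here $f(x)=e^{-x^2/2}$ and $\omega=0$. For $\alpha=1-z^2\in[0,1)$,
\[
\hat h_z(t)=-\sum_{m\ge1}\frac{\alpha^m}m\,\frac{e^{-t^2/2m}}{\sqrt{2\pi m}},\qquad
\log\sqrt z=-\frac14\sum_{m\ge1}\frac{\alpha^m}m .
\]
Termwise integration gives
\[
\log K_\infty(z)=\frac1{4\pi}\sum_{m\ge1}\frac{\alpha^m}m\Big(\sum_{j=1}^{m-1}\frac1{\sqrt{j(m-j)}}-\pi\Big).
\]
The bracket is $O(m^{-1/2})$, so we may let $\alpha\uparrow1$. Together with $\Psi_\infty(0)=-\zr(3/2)/\sqrt{2\pi}$, this proves \eqref{e:gin}.\qed

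\end{document}
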